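\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}
\theoremstyle{definition}
\newtheorem{oss}[lem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\mF}{\mathbb F}
\newcommand{\mN}{\mathbb N}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mC}{\mathbb C}
\newcommand{\mV}{\mathbb V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\gog}{\mathfrak g}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\tal}{\tilde\alpha}
\newcommand{\tPhi}{\tilde\Phi}
\DeclareMathOperator{\gr}{gr}
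\DeclareMathOperator{\hgt}{hgt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Pl\"ucker relations for arbitrary symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G/H$ be a symmetric variety in characteristic different from $2$. We obtain a standard monomial theory and the equations of $\kk[G/H]$ from the Pl\"ucker relations of a Kac--Moody flag variety, with no condition on the restricted root system or on the isogeny type. In the cases studied by Chiriv\`\i, Littelmann and Maffei, the straightening relations can be taken to be the Pl\"ucker quadrics of a finite dimensional flag variety. For the remaining simple involutions of simply connected groups, in characteristic $0$, we show that cubic terms must occur in the straightening relations among the canonical generators, although the ideal is generated by explicit quadrics.
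\end{abstract}

\maketitle

This paper is concerned with bases and equations for the coordinate ring of a symmetric variety, and with how far they can be read off from a flag variety of a larger group.

Let $G$ be a semisimple group over an algebraically closed field $\kk$ of characteristic different from $2$, let $\sigma$ be an involution, and let $X=G/H$ be an associated symmetric variety. Write $\Omega^+$ for its monoid of spherical weights and $\Omega$ for the lattice generated by $\Omega^+$. The lattice is called \emph{admissible} if $\Omega^+$ is free. If $\eps_1,\dots,\eps_\ell$ is the basis of $\Omega^+$, then in characteristic $0$ the submodules $V_{\eps_i}^*\subset\kk[X]$ give a \emph{canonical} set of generators.

Chiriv\`\i, Littelmann and Maffei \cite{CLM} proved the following in characteristic $0$. Suppose that $\sigma$ is simple and that $\Omega$ is \emph{quadratic}: either the restricted root system has type $\mathsf A$, $\mathsf C$ or $\mathsf{BC}$ and the group is simply connected, or it has type $\mathsf B$ and the group is adjoint. Then the standard monomials of a Richardson variety in a finite or affine Grassmannian give a basis of $\kk[X]$. Straightening relations are obtained from the Pl\"ucker relations by replacing each superfluous coordinate $f$ with a polynomial $F_f$ in the generators.

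Chiriv\`\i\ and Maffei \cite{CM3} repaired a gap in that proof and extended the method to spherical varieties satisfying six hypotheses, which they verified for the model varieties of types $\mathsf A,\mathsf B,\mathsf C$ and for one further family. Monomial bases are known for all complete symmetric and wonderful varieties \cite{CM1,BCGM}. There, however, standardness is in general not given by an order relation, and only the top part of the relations is tied to a flag variety.

Our first result has no hypothesis on the symmetric variety. We write $\Gamma_\cF$ for the homogeneous coordinate ring of a polarized flag variety $\cF$, and $\mF$ for Littelmann's ordered basis of its part of degree one.

\begin{teoA}
Let $X$ be any symmetric variety. There exist a flag variety $\cF$ of a symmetrizable Kac--Moody group having $G$ as the semisimple part of a Levi factor, a $G$-stable finite union $\cR\subset\cF$ of Richardson varieties, and a surjective homomorphism $\varphi:\Gamma_\cF\to\kk[X]$ with the following properties. Put $\mF_0=\{f\in\mF: f|_\cR\ne0\}$.
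\begin{enumerate}
\item[i)] The standard monomials in the functions $\varphi(f)$, $f\in\mF_0$, form a basis of $\kk[X]$ compatible with a good filtration.
\item[ii)] The Pl\"ucker relations of the non standard pairs in $\mF_0$, after substitution of the coordinates outside $\mF_0$, are straightening relations. They form a Gr\"obner basis of the ideal of $X$.
\end{enumerate}
In characteristic $0$ the map $\varphi$ is $G$-equivariant, and the theorem holds for every normal affine spherical $G$-variety.
\end{teoA}

The generality has a price. The parabolic subgroup need not be maximal, and there are more generators: for admissible $\Omega$ we use one module for each nonempty subset of $\{\eps_1,\dots,\eps_\ell\}$. The extra generators can be eliminated from the equations (Corollary \ref{cor:can}). As in \cite{CLM}, the polynomials $F_f$ are not given by a closed formula. The next two theorems provide explicit equations.

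In \cite[\S5.4]{CLM} it is asked whether the $F_f$ can be made linear, so that the relations are visibly quadratic. After a change of flag variety, no auxiliary coordinates are needed at all.

\begin{teoB}
Let $\sigma$ be simple and $\Omega$ quadratic. There is a finite dimensional polarized flag variety $(Y,\cL)$, given in \S\ref{ss:Y}, with a $G$-invariant section $f_0$ (and a second one $f_1$ in type $\mathsf A$), such that equivariantly
\[
\kk[X]\simeq\Gamma_Y/(f_0-1),\qquad\text{respectively}\qquad \kk[X]\simeq\Gamma_Y/(f_0-1,f_1-1).
\]
The image of $\Gamma(Y,\cL)$ is spanned by $1$ and by lifts of bases of the $V_{\eps_i}^*$. These lifts carry a standard monomial theory, on the ordered set of \cite{CLM}, whose straightening relations are Pl\"ucker quadrics of $Y$ evaluated at $f_0=1$ (and $f_1=1$).
\end{teoB}

In type $\mathsf A$ and characteristic $0$ this is \cite[\S6]{CLM}. Finally, it is conjectured in \cite[\S2.5]{CLM} that the relations are not quadratic when $\Omega$ is admissible but not quadratic. This is true for straightening relations and false for generators of the ideal.

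\begin{teoC}
Let $\operatorname{char}\kk=0$, let $\sigma$ be simple, and let $\Omega$ be admissible but not quadratic.
\begin{enumerate}
\item[i)] In any basis of monomials in the canonical generators that is compatible with the filtration of \S\ref{ss:gr}, the expansion of some product of two generators contains a monomial of degree three.
\item[ii)] The ideal of relations among the canonical generators is generated by polynomials of degree at most two, listed in \S\ref{ss:quadrics}.
\end{enumerate}
\end{teoC}

Thus the quadratic straightening law of Theorem B holds exactly for the quadratic lattices. We do not know whether, in types $\mathsf D$ and $\mathsf E$, there is a standard monomial theory on the canonical generators alone that is given by an order relation.

Several ingredients come from elsewhere. Extending the Dynkin diagram, exponentiating a spherical vector and substituting in the Pl\"ucker relations are ideas of \cite{CLM}, and two new nodes are used in \cite{CM3}. Generators indexed by subsets occur, for multicones over Schubert varieties, in the work of M\"uller \cite{Mu}. The open embeddings $X\subset Y$ are the complexified symmetric $R$-spaces of Nagano and Takeuchi \cite{Ta}, and Loos's characterization of these spaces by their cubic lattice \cite{Lo} explains why they appear. Branching rules for such actions are studied in \cite{AP}. What is added in Theorem B is the straightening law, in every characteristic other than $2$.

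Section \ref{s:1} fixes notation and states the results we use. Section \ref{s:2} constructs $\cF$ and $\cR$, and Section \ref{s:3} proves Theorem A. Theorems B and C are proved in Sections \ref{s:4} and \ref{s:5}.

\section{The coordinate ring of $G/H$ and standard monomials}\label{s:1}

\subsection{Spherical weights}
We take $G$ simply connected and $X=G_q/G_q^\sigma$, where $G\to G_q$ is a central isogeny to which $\sigma$ descends. Put $A=\kk[X]$. As in \cite[\S1]{CLM}, fix a maximally split torus $T$, with split part $S$, and a compatible Borel subgroup $B$. Let $\Delta$ be the set of simple roots and $W$ the Weyl group. The nonzero elements $\tal=\alpha-\sigma(\alpha)$ form the restricted root system $\tPhi$, with simple roots $\tal_1,\dots,\tal_\ell$ and dominance order $\le_\sigma$. The monoid $\Omega^+$ consists of the dominant elements of $\Omega$, and $\Omega=\mZ\tPhi$ in the adjoint case. The classification of involutions does not depend on the characteristic \cite{Sp}.

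For admissible $\Omega$ put $\hgt(\sum a_i\eps_i)=\sum a_i$. Then $\Omega$ is quadratic if and only if $\hgt(\tal_i)\ge0$ for all $i$. For $\sigma$ simple, the admissible lattices that are not quadratic are the weight lattices of types $\mathsf B_\ell$ ($\ell\ge3$), $\mathsf D_\ell$ ($\ell\geq4$), $\mathsf E_\ell$, $\mathsf F_4$ and $\mathsf G_2$ \cite[\S1.2]{CLM}.

\subsection{The graded ring}\label{ss:gr}
Let $V_\lambda$ be the Weyl module with highest weight vector $v_\lambda$. Let $M_\lambda\simeq V_\lambda^*$ be the space of functions $g\mapsto\xi(gv_\lambda)$ on $G$, for $\xi\in V_\lambda^*$. Every nonzero submodule of $M_\lambda$ contains the weight $-\lambda$, and $M_\lambda M_\mu=M_{\lambda+\mu}$ by \cite{RR}. Put $M=\bigoplus_{\lambda\in\Omega^+}M_\lambda$.

Set $d(\lambda)=\sum_{\alpha>0}\langle\lambda,\alpha^\vee\rangle$, and let $A_{\le m}$ be the largest submodule of $A$ whose weights $\mu$ satisfy $d(\mu)\le m$. By \cite[Theorem 2]{BS}, $A$ has a good filtration in which each $V_\lambda^*$, $\lambda\in\Omega^+$, occurs once. The highest weight vectors span the monoid algebra of $\Omega^+$, so Grosshans' description of the associated graded ring \cite{Gr} gives an isomorphism of $G$-algebras
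\begin{equation}\label{eq:gr}
\gr A\simeq M,\qquad A_{\le m}/A_{\le m-1}\simeq\bigoplus_{d(\lambda)=m}M_\lambda .
\end{equation}
We call the class of $a\in A_{\le m}$ in this quotient its \emph{symbol} in degree $m$. A set of monomials is \emph{compatible} with the filtration if it contains a basis of each $A_{\le m}$. In characteristic $0$ we write $A_\lambda$ for the submodule of $A$ isomorphic to $V_\lambda^*$.

In Sections \ref{s:2} and \ref{s:3} we use only \eqref{eq:gr} and the fact that $\Omega^+$ is finitely generated and saturated. In characteristic $0$ both hold for every normal affine spherical variety.

\subsection{Standard monomial theories}\label{ss:smt}
Consider a finite set of generators of an algebra, with a transitive antisymmetric relation $\le$ that need not be reflexive. A monomial is \emph{standard} if its factors can be arranged in a chain. We have a \emph{standard monomial theory} (SMT) if the standard monomials form a basis. A pair $f,f'$, possibly with $f=f'$, is \emph{non standard} if $ff'$ is not standard. A \emph{straightening relation} for such a pair is a relation whose leading monomial, for a fixed monomial order, is $ff'$.

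The monomials divisible by no non standard pair are exactly the standard ones. So for an SMT, a set of straightening relations, one for each non standard pair, is a Gr\"obner basis.

Let now $\cF$ be the flag variety of a symmetrizable Kac--Moody group attached to a dominant weight $\Lambda$, with ample line bundle $\cL$. The part of degree $n$ of $\Gamma_\cF$ is the restricted dual of the Weyl module $Z(n\Lambda)$. We use the following facts from \cite{L1,L2,LLM,Ch}; see also \cite[\S3.1]{CM3}.
\begin{enumerate}
\item[(P1)] $Z(\Lambda)^*$ has a basis $\mF$ indexed by the LS paths of shape $\Lambda$. Such a path has a Bruhat chain of directions $\tau$, and the weight of the basis element is a convex combination, with positive coefficients, of the weights $-\tau(\Lambda)$. Put $f\le f'$ if every direction of $f$ is below or equal to every direction of $f'$. The standard monomials form a basis of $\Gamma_\cF$. The lowest weight vector $f_0$ satisfies $f_0\le f$ for all $f\in\mF$.
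\item[(P2)] For a Schubert variety $\cS$, let $\mF(\cS)$ consist of the $f$ with all directions in $\cS$. The other elements of $\mF$ vanish on $\cS$. The standard monomials of degree $n$ in $\mF(\cS)$ form a basis of $\Gamma(\cS,\cL^n)$, the dual of the Demazure module.
\item[(P3)] There is a monomial order $<_t$ such that each non standard product $ff'$ equals a combination $P_{f,f'}$ of smaller standard monomials of degree two. These are the \emph{Pl\"ucker relations}.
\item[(P4)] The above holds over the ring $\cO$ generated by all roots of unity, compatibly with specialization to $\kk$.
\item[(P5)] Concatenation identifies the standard monomials of degree $n$ with the LS paths of shape $n\Lambda$. If $\cS$ is stable under a Levi subgroup, then its paths are stable under the root operators of that subgroup. A dominant path of weight $\lambda$ generates $\dim V_\lambda$ paths.
\end{enumerate}

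\section{The extended Lie algebra and the variety $\cR$}\label{s:2}

\subsection{A subdivision of the cone of spherical weights}
Choose a smooth projective subdivision of the cone spanned by $\Omega^+$ \cite[Theorem 11.1.9]{CLS}. Let $\lambda_1,\dots,\lambda_r\in\Omega^+$ be the primitive generators of its rays, and let $\Sigma$ be the simplicial complex on $\{1,\dots,r\}$ formed by its cones. Let $\psi_i$ be the value at $\lambda_i$ of an integral strictly convex support function. After adding a multiple of $d$ we may assume $\psi_i\ge0$. For $\ba\in\mN^r$ put $\lambda(\ba)=\sum a_i\lambda_i$ and $\psi(\ba)=\sum a_i\psi_i$. Then:
\begin{equation}\label{eq:fan}
\parbox{0.85\textwidth}{every $\lambda\in\Omega^+$ equals $\lambda(\ba)$ for exactly one $\ba$ with $\supp\ba\in\Sigma$, and $\psi(\ba)<\psi(\bb)$ for every other $\bb\in\mN^r$ with $\lambda(\bb)=\lambda$.}
\end{equation}
If $\Omega$ is admissible, we take $\lambda_i=\eps_i$ and let $\Sigma$ be the full simplex.

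\subsection{The extended Lie algebra}
Normalize a $W$-invariant scalar product so that $(\alpha,\alpha)\in2\mZ$ for all $\alpha\in\Delta$. Add simple roots $\beta_1,\dots,\beta_r$ to $\Delta$ by setting
\[
(\beta_i,\beta_j)=2\delta_{ij},\qquad(\beta_i,\alpha)=-(\lambda_i,\alpha)\quad(\alpha\in\Delta).
\]
This defines a symmetrizable generalized Cartan matrix, and $\beta_i$ restricts to $-\lambda_i$ on $T$. Let $\Lambda$ have value $1$ on each $\beta_i^\vee$ and value $0$ on each $\alpha^\vee$, $\alpha\in\Delta$. Let $\cF$ be the corresponding flag variety, and let $z_0\in Z(\Lambda)$ be the highest weight vector with $f_0(z_0)=1$. Both $z_0$ and $f_0$ are fixed by $G$.

We say that an element of $Z(n\Lambda)^*$ has \emph{multidegree} $\ba$ if its weights lie in $-n\Lambda+\sum a_i\beta_i+\mZ\Delta$. This is a $G$-stable grading of $\Gamma_\cF$.

The Chevalley generators $\mathsf f_i$ of weight $-\beta_i$ commute with one another, and so do the reflections $s_{\beta_i}$. For $I\subset\{1,\dots,r\}$ let $s_I=\prod_{i\in I}s_{\beta_i}$ and let $\mathbf 1_I\in\mN^r$ be the characteristic vector of $I$. Let $\cS_I$ be the Schubert variety of $w_0s_I$, where $w_0$ is the longest element of $W$. It is $G$-stable, and its torus fixed points are the cosets of the elements $ws_J$ with $w\in W$ and $J\subset I$. Write $\cS$ for $\cS_{\{1,\dots,r\}}$ and define
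\[
\cR=\bigcup_{I\in\Sigma}\cS_I\cap\{f_0=0\}.
\]
The locus $f_0=0$ is the union of the opposite Schubert varieties of the $s_{\beta_i}$. Hence $\cR$ is a $G$-stable union of Richardson varieties.

\subsection{Sections on $\cS$}
Define a ring homomorphism $\varrho:\Gamma_\cF\to\kk[G][t_1,\dots,t_r]$ by
\[
\varrho(y)(g,t)=y\Big(g\exp\big(\textstyle\sum t_i\mathsf f_i\big)z_0\Big).
\]
It is $G$-equivariant, it factors through restriction to $\cS$, and $\varrho(f_0)=1$.

\begin{lem}\label{lem:dem}
The map $\varrho$ preserves multidegrees and induces isomorphisms
\[
\Gamma(\cS,\cL^n)\simeq\bigoplus_{0\le a_1,\dots,a_r\le n}M_{\lambda(\ba)}\,t^{\ba}.
\]
\end{lem}

\begin{proof}
Let $z$ be the highest weight vector of $Z(n\Lambda)$. The Demazure module of $s_{\beta_1}\cdots s_{\beta_r}$ has as a basis the vectors $z_\ba=\mathsf f_1^{(a_1)}\cdots\mathsf f_r^{(a_r)}z$ with $0\le a_i\le n$. We have $\exp(\sum t_i\mathsf f_i)z=\sum t^\ba z_\ba$. The raising operators of $G$ commute with the $\mathsf f_i$, so $z_\ba$ is a $B$-eigenvector of weight $\lambda(\ba)$.

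The Demazure module of $\cS$ is the $G$-module generated by the $z_\ba$. It is therefore a quotient of $\bigoplus V_{\lambda(\ba)}$. In characteristic $0$ it equals this sum, because different $\ba$ give different graded pieces. By (P2) its dimension does not depend on the characteristic, so equality always holds. The dual of this isomorphism is the map induced by $\varrho$.
\end{proof}

For $y$ of multidegree $\ba$ we define $\bar y\in M_{\lambda(\ba)}$ by $\varrho(y)=\bar y\,t^\ba$. Let $\mF_I$ be the set of elements of $\mF(\cS)$ of multidegree $\mathbf 1_I$. By Lemma \ref{lem:dem}, $\mF(\cS)$ is the disjoint union of the $\mF_I$, and $\mF_\emptyset=\{f_0\}$.

\begin{prp}\label{prp:basis}
The set $\mF_0=\{f\in\mF:f|_\cR\neq0\}$ is the union of the $\mF_I$ with $\emptyset\ne I\in\Sigma$. As $m$ runs over the standard monomials in $\mF_0$, the elements $\bar m$ form a basis of $M$.
\end{prp}

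\begin{proof}
Let $f\in\mF_I$. By (P1), $\mathbf 1_I$ is a convex combination, with positive coefficients, of the vectors $\mathbf 1_J$ attached to the directions $ws_J$ of $f$. Since $\mathbf 1_I$ is a vertex of the unit cube, every direction has $J=I$. So $f$ vanishes on $\cS_J$ unless $I\subset J$. Since $\bar f\ne0$, it does not vanish on the $G$-orbit of the point $s_I$. This proves the first claim.

By the subword property, $ws_I\le w's_J$ implies $I\subset J$. So the subsets attached to the factors of a standard monomial in $\mF(\cS)$ form a chain, and the largest one is the support of its multidegree.

Since $f_0$ is the minimum of $\mF$, (P2) and Lemma \ref{lem:dem} show that the standard monomials in $\mF(\cS)\smallsetminus\{f_0\}$ of multidegree $\ba$ give a basis of $M_{\lambda(\ba)}$. By the previous paragraph, such a monomial has all its factors in $\mF_0$ exactly when $\supp\ba\in\Sigma$. Now apply \eqref{eq:fan}.
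\end{proof}

\section{The equations of the symmetric variety}\label{s:3}

\subsection{The homomorphism $\varphi$}
The ring $C=\Gamma_\cF/(f_0-1)$ is the coordinate ring of the opposite big cell, that is, of the pro-unipotent radical of the opposite parabolic subgroup. In every characteristic it is a polynomial ring on countably many weight vectors \cite[Proposition 3.2]{Ro}. In characteristic $0$ the exponential identifies it equivariantly with the symmetric algebra of the restricted dual $\mathfrak u^*$ of the Lie algebra of this radical. The multigrading and the map $\varrho$ descend to $C$.

\begin{lem}\label{lem:phi}
There is a ring homomorphism $\varphi:\Gamma_\cF\to A$ with $\varphi(f_0)=1$ such that, for every $y$ of multidegree $\ba$, the function $\varphi(y)$ lies in $A_{\le d(\lambda(\ba))}$ and has symbol $\bar y$ in this degree. In characteristic $0$ it can be chosen $G$-equivariant.
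\end{lem}

\begin{proof}
For each polynomial generator $y$ of $C$, use \eqref{eq:gr} to choose a function $\varphi(y)$ with symbol $\bar y$. Symbols are multiplicative and $\varrho$ is a ring homomorphism, so the required property passes to all of $C$. In characteristic $0$, for $y\in\mathfrak u^*$ of multidegree $\ba$, take the unique lift of $\bar y$ in $A_{\lambda(\ba)}$. This choice is linear and equivariant.
\end{proof}

In characteristic $0$, $\varphi$ is the pull back along $gH\mapsto g\exp(h_1+\dots+h_r)z_0$, for suitable spherical vectors $h_i\in V_{\lambda_i}\subset\mathfrak u$. In positive characteristic equivariance can fail; see Remark \ref{oss:p}.

\subsection{Standard monomials and straightening relations}
Put $g_f=\varphi(f)$, and let $\kk[u]=\kk[u_f:f\in\mF_0]$ map to $A$ by $u_f\mapsto g_f$.

\begin{prp}\label{prp:smt}
The standard monomials in the $g_f$, $f\in\mF_0$, form a basis of $A$ compatible with a good filtration.
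\end{prp}

\begin{proof}
By Lemma \ref{lem:phi} and Proposition \ref{prp:basis}, their symbols form a basis of $\gr A=M$, and each symbol lies in one summand $M_\lambda$. Refine the filtration $A_{\le m}$ by adding the summands $M_\lambda$ one at a time. Each term of the resulting good filtration is spanned by standard monomials.
\end{proof}

Note that the span of $\mF_0$ is not assumed to be $G$-stable; that assumption was the gap pointed out in \cite{CM3}.

For $f\in\mF$ let $F_f\in\kk[u]$ be the expansion of $g_f$ in standard monomials. Thus $F_f=u_f$ for $f\in\mF_0$, and $F_{f_0}=1$. For a non standard pair in $\mF_0$ put
\[
\hat R_{f,f'}=u_fu_{f'}-P_{f,f'}\big((F_h)_{h\in\mF}\big).
\]
This is a relation among the $g_f$, because $\varphi$ is a ring homomorphism.

Give $u_f$ the multidegree of $f$. To a multidegree $\ba$ attach the pair $w(\ba)=(d(\lambda(\ba)),\psi(\ba))\in\mN^2$, and order $\mN^2$ lexicographically. We compare monomials of $\kk[u]$ first by $w$, then by total degree, and then by $<_t$. This is a monomial order.

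\begin{teo}\label{teo:str}
The leading monomial of $\hat R_{f,f'}$ is $u_fu_{f'}$.
\end{teo}

\begin{proof}
Let $h\in\mF\smallsetminus(\mF_0\cup\{f_0\})$ have multidegree $\bb$. We claim that every monomial of $F_h$ has $w$-value smaller than $w(\bb)$.

If $h\notin\mF(\cS)$, then $\bar h=0$. So $g_h\in A_{\le d(\lambda(\bb))-1}$, and the claim follows. Otherwise $h\in\mF_I$ with $I\notin\Sigma$, and $g_h$ has its symbol in $M_{\lambda(\bb)}$. The monomials of $F_h$ then either have smaller $d$, or have the multidegree $\ba$ with $\lambda(\ba)=\lambda(\bb)$ and $\supp\ba\in\Sigma$. In the latter case $\psi(\ba)<\psi(\bb)$ by \eqref{eq:fan}. The claim is proved.

Every term $hh'$ of $P_{f,f'}$ has the same multidegree as $ff'$. There are three cases.
\begin{itemize}
\item One factor is outside $\mF_0\cup\{f_0\}$. By the claim, all monomials of $F_hF_{h'}$ have smaller $w$ than $u_fu_{f'}$.
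\item One factor is $f_0$ and the other is in $\mF_0$. We get a monomial with the same $w$ and of total degree one.
\item Both factors are in $\mF_0$. We get a monomial with the same $w$ and the same degree, which is smaller for $<_t$ by (P3).\qedhere
\end{itemize}
\end{proof}

Proposition \ref{prp:smt} and Theorem \ref{teo:str} prove Theorem A.

\begin{cor}\label{cor:can}
Let $\Omega$ be admissible. The $g_f$ with $f\in\mF_{\{1\}}\cup\dots\cup\mF_{\{\ell\}}$ generate $A$, and in characteristic $0$ they are canonical generators. Write the other $g_f$, $f\in\mF_0$, as polynomials in them and substitute in the $\hat R_{f,f'}$. The resulting polynomials generate the ideal of relations among these generators.
\end{cor}

\begin{proof}
Their symbols span $\bigoplus M_{\eps_i}$, which generates $M$. In characteristic $0$ the part of $Z(\Lambda)^*$ of multidegree $\mathbf 1_{\{i\}}$ is $V_{\eps_i}^*$, so it maps onto $A_{\eps_i}$. The substitution is a retraction of $\kk[u]$ onto the smaller polynomial ring, and it commutes with the maps to $A$. Hence it maps one kernel onto the other.
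\end{proof}

\section{The quadratic case}\label{s:4}

In this section $\sigma$ is simple and $\Omega$ is quadratic.

\subsection{The flag variety $Y$}\label{ss:Y}
By the classification of involutions (see the tables in \cite{CLM}), and up to the isomorphisms in low rank, the varieties of types $\mathsf B$, $\mathsf C$ and $\mathsf{BC}$ are those below. In the first row $P$ is a cominuscule parabolic subgroup with Levi factor $L$.
\begin{center}\small
\begin{tabular}{|c|l|l|c|l|}
\hline
&$X$&$Y$&$\cL$&$f_0$\\ \hline
1&$G/L$&$G/P\times G/P^-$&$\cO(1,1)$&invariant pairing\\
2&$Sp_{2n}/(Sp_{2\ell}\times Sp_{2n-2\ell})$, $2\ell\le n$&$Gr(2\ell,2n)$&$\cO(1)$&Pfaffian of the form\\
3&$Sp_{2\ell}$&$LG(2\ell,4\ell)$&$\cO(1)$&det of first projection\\
4&$F_4/Spin_9$&$E_6/P_1$&$\cO(1)$&trace\\ \hline
5&$SO_n/S(O_\ell\times O_{n-\ell})$, $2\ell<n$&$Gr(\ell,n)$&$\cO(2)$&Gram determinant\\
6&$SO_{2\ell+1}$&$OG(2\ell+1,4\ell+2)$&$\cO(2)$&det of first projection\\
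7&$Sp_8/N(Sp_4\times Sp_4)$&$E_6/P_1$&$\cO(2)$&invariant quadric\\ \hline
\end{tabular}
\end{center}
Rows 1--4 have type $\mathsf C$ or $\mathsf{BC}$, and rows 5--7 have type $\mathsf B$. In each row
\[
X=Y\smallsetminus\{f_0=0\}.
\]
In row 1 this is the set of pairs of opposite parabolic subgroups. In rows 2 and 5 it is the set of nondegenerate subspaces, and in rows 3 and 6 it is the set of graphs of group elements.

In rows 4 and 7, let $\vartheta$ be the involution of the simply connected group $E_6$ with fixed group $F_4$, respectively $PSp_8$. The invariant pairing of $y\in Y$ with $\vartheta(y)$ is $f_0(y)^2$, respectively $f_0(y)$. So $f_0\neq0$ exactly at the parabolic subgroups $Q$ that are opposite to $\vartheta(Q)$. At such a point $\mathfrak e_6=\mathfrak e_6^\vartheta+\operatorname{Lie}Q$, so the orbit of $E_6^\vartheta$ is open and the orbit map is separable. Hence these points form a single orbit. The Levi subgroup $Q\cap\vartheta(Q)$ is the fixed group of an involution commuting with $\vartheta$. The stabilizer of $Q$ is thus the fixed group of an involution of $E_6^\vartheta$, and its codimension $16$ identifies it as in the table.

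In type $\mathsf A$ the variety $X$ is one of
\[
SL_n/SO_n,\quad SL_n,\quad SL_{2n}/Sp_{2n},\quad E_6/F_4,\quad SO_n/SO_{n-1}.
\]
As in \cite[\S6]{CLM}, let $Y$ be respectively $LG(n,2n)$, $Gr(n,2n)$, $OG(2n,4n)$, $E_7/P_7$, or the quadric in $\mathbb P^{n+1}$, with $\cL=\cO(1)$. Let $f_0$ and $f_1$ be the lowest and the highest weight section. The cell $f_0\ne0$ is a Jordan algebra, $f_1/f_0$ is its norm, and $X$ is the smooth hypersurface of elements of norm one.

Put $\bar\Gamma=\Gamma_Y$ in rows 1--7 and $\bar\Gamma=\Gamma_Y/(f_0-f_1)$ in type $\mathsf A$. In type $\mathsf A$ the ring $\Gamma_Y/(f_0)$ is a domain in which $f_1\neq0$, so $f_0,f_0-f_1$ is a homogeneous regular sequence. Hence, in all cases:
\begin{itemize}
\item $\bar\Gamma$ is generated in degree one, and the character of $\bar\Gamma_n$ does not depend on the characteristic;
\item $f_0$ is not a zero divisor in $\bar\Gamma$, and $\bar\Gamma/(f_0-1)=A$.
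\end{itemize}
So $\bar\Gamma_n$ maps isomorphically onto a submodule $A^{(n)}$ of $A$.

\begin{prp}\label{prp:An}
Inside $\gr A=M$ we have $\gr A^{(n)}=\bigoplus_{\hgt(\lambda)\le n}M_\lambda$.
\end{prp}

\begin{proof}
We begin with a remark. Let $\lambda,\mu\in\Omega$, and suppose that $\mu-\lambda$ is a nonnegative rational combination of $\Delta$. Applying $(1-\sigma)/2$ shows that it is a nonnegative combination of the $\tal_i$. Hence $\hgt(\lambda)\le\hgt(\mu)$.

\emph{Characteristic $0$, $n=1$.} In type $\mathsf A$ we have $\Gamma(Y,\cL)=\kk f_0\oplus\bigoplus V_{\eps_i}^*\oplus\kk f_1$ by \cite[\S6]{CLM}, and the claim follows.

In rows 1--7, the weight $\eps_\ell$ occurs in $\Gamma(Y,\cL)^*$ and dominates all its weights. Indeed, in the seven rows $\eps_\ell$ is
\[
\varpi+\varpi^*,\quad\omega_{2\ell},\quad(\omega_\ell,\omega_\ell),\quad\omega_4,\quad2(e_1+\dots+e_\ell),\quad(2\omega_\ell,2\omega_\ell),\quad2\omega_2,
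\]
where $\varpi$ is the fundamental weight of $P$ and $\varpi^*=-w_0\varpi$. This is the weight of a $T$-fixed point of $Y$. It is also the top weight of the following $G$-module, which contains $\Gamma(Y,\cL)^*$:
\[
V_\varpi\otimes V_{\varpi^*},\quad\textstyle\bigwedge^{2\ell}\kk^{2n},\quad\bigwedge^{2\ell}\kk^{4\ell},\quad V_{\omega_4}\oplus\kk,\quad\mathsf S^2\bigwedge^\ell\kk^n,\quad\bigwedge^{2\ell+1}\kk^{4\ell+2},\quad\mathsf S^2V_{\omega_2}.
\]
So $A_{\eps_\ell}\subset A^{(1)}$, and by the remark $A^{(1)}\subset\kk\oplus\bigoplus A_{\eps_i}$.

Let $v$ be the valuation of a component of $Y\smallsetminus X$. It is $G$-invariant, so it takes a constant value $v(\lambda)$ on $A_\lambda\smallsetminus\{0\}$. This value is additive in $\lambda$, and $v(\tal_i)\le0$ for all $i$ \cite{Vu}. In the standard coordinates of the root systems $\mathsf B$, $\mathsf C$ and $\mathsf{BC}$ we have $\eps_i=e_1+\dots+e_i$. So $\eps_\ell-\eps_i$ is a nonnegative combination of simple restricted roots, and $v(\eps_i)\ge v(\eps_\ell)$. Since the elements of $f_0A_{\eps_\ell}$ extend to sections on $Y$, so do those of $f_0A_{\eps_i}$. Thus $A^{(1)}=\kk\oplus\bigoplus A_{\eps_i}$.

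\emph{Characteristic $0$, any $n$.} The space $A^{(n)}$ is the $n$-th power of $A^{(1)}$. Products of highest weight vectors give all the $A_\lambda$ with $\hgt(\lambda)\le n$. By the remark, no other $A_\lambda$ occurs.

\emph{Positive characteristic.} The submodule $\gr A^{(n)}\subset M$ has the same character as $\bigoplus_{\hgt(\mu)\le n}M_\mu$. Suppose that it has a nonzero projection to $M_\lambda$. Then $-\lambda$ is one of its weights, so $\lambda$ is dominated by some $\mu$ with $\hgt(\mu)\le n$. By the remark, $\hgt(\lambda)\le n$. Hence $\gr A^{(n)}$ is contained in the stated sum, and the dimensions agree.
\end{proof}

\subsection{Standard monomials for $M$}
We recall what is proved over $\mC$ in \cite[\S4, Theorem 39 and Corollary 40]{CLM}; see also \cite[\S3.2]{CM3}. Extend $\Delta$ by the single node attached to $\eps_1$, let $\Lambda'$ be its fundamental weight, and grade by the new simple root. There is a Bruhat chain $\hat\tau_1<\dots<\hat\tau_\ell$ such that $\hat\tau_i(\Lambda')$ has degree $i$ and restricts to $\eps_i$. The $G$-stable Schubert variety $\cS'_m$ of $w_0\hat\tau_m$ has sections $\mC\oplus V_{\eps_1}^*\oplus\dots\oplus V_{\eps_m}^*$, with $V^*_{\eps_i}$ in degree $i$. The zero locus $\cR'\subset\cS'_\ell$ of the lowest weight section satisfies
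\begin{equation}\label{eq:R}
\Gamma(\cR',\cL^n)\simeq\bigoplus_{\hgt(\lambda)=n}V_\lambda^* .
\end{equation}
Its ring $\Gamma_{\cR'}$ has an SMT on the set $\mF_0'$ of elements of $\mF(\cS'_\ell)$ of positive degree.

Over $\mZ$, the part of degree $i$ of the Demazure module of $\cS'_i$ is generated under the hyperalgebra of $G$ by the extremal vector of $\hat\tau_i$. So it is the Weyl module of weight $\eps_i$. By (P2) and (P4), the elements of $\mF'_0$ of degree $i$ therefore give a basis of $M_{\eps_i}$ over $\cO$, and hence over $\kk$.

\begin{lem}\label{lem:M}
In every characteristic, $\mF_0'$ gives an SMT for $M$. In $M$, each non standard product $ff'$ is a combination of standard monomials of degree two that are smaller for $<_t$.
\end{lem}

\begin{proof}
First let $\kk=\mC$. Say that a monomial has \emph{type} $\lambda=\sum a_i\eps_i$ if it has $a_i$ factors of degree $i$. The extremal sections of the $\hat\tau_i$ are lowest weight vectors for $G$ on $\cR'$. All monomials in them are standard, hence nonzero. Together with \eqref{eq:R} this gives $\gr\Gamma_{\cR'}\simeq M$ for the filtration of \S\ref{ss:gr}, by an isomorphism that is the identity on the generators.

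By (P5), the standard monomials of type $\lambda$ are stable under the root operators of $G$. They include a dominant path of weight $\lambda$, so there are at least $\dim V_\lambda$ of them. By \eqref{eq:R} there are exactly $\dim V_\lambda$. They lie in the term $d(\lambda)$ of the filtration. Counting dimensions, we see that the standard monomials are compatible with the filtration.

Now take the Pl\"ucker relation of a non standard pair $f,f'\in\mF'_0$, restrict it to $\cR'$, and pass to symbols. We obtain a relation in $M$ expressing $ff'$ through smaller standard monomials. By (P4) its coefficients lie in $\cO$, so it holds in $M$ over any $\kk$. Since $\mF'_0$ generates $M$, the standard monomials of type $\lambda$ span $M_\lambda$. There are $\dim M_\lambda$ of them, so they form a basis.
\end{proof}

\subsection{Proof of Theorem B}
For $f\in\mF'_0$ of degree $i$, use Proposition \ref{prp:An} to choose $g_f\in A^{(1)}\cap A_{\le d(\eps_i)}$ with symbol $f$. In characteristic $0$ we take $g_f\in A_{\eps_i}$. By Proposition \ref{prp:An} and Lemma \ref{lem:M}, the standard monomials in the $g_f$ of degree at most $n$ lie in $A^{(n)}$, and their symbols form a basis of $\gr A^{(n)}$. So they form a basis of $A^{(n)}$, and we have an SMT for $A$.

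A non standard product $g_fg_{f'}$ lies in $A^{(2)}$. It is therefore a combination of standard monomials of degree at most two. The terms with top value of $d$ are those of Lemma \ref{lem:M}, and the others have smaller $d$. Hence this is a straightening relation for the order that compares $d$, then the degree, then $<_t$.

Since $\bar\Gamma_2\to A^{(2)}$ is an isomorphism, homogenizing the relation with $f_0$ gives an element of the kernel of $\mathsf S^2\bar\Gamma_1\to\bar\Gamma_2$. These elements have distinct leading terms, and their number is the dimension of the kernel, so they form a basis of it. This kernel is the space of Pl\"ucker quadrics of $Y$, restricted to $f_0=f_1$ in type $\mathsf A$. \qed

\begin{oss}\label{oss:p}
The lifts cannot always be chosen to span a submodule. For $X=SL_3/GL_2$ we have $A^{(1)}=\mathfrak{gl}_3^*$, and the constant $1$ is the trace. A copy of $V_{\eps_1}^*$ in $A$ would be a complement to the constants in $A^{(1)}$, and would give an invariant matrix of trace one. In characteristic $3$ there is no such matrix. So the map of Lemma \ref{lem:phi} cannot be equivariant in this case, while the isomorphism of Theorem B is.
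\end{oss}

\section{The non quadratic lattices}\label{s:5}

In this section $\operatorname{char}\kk=0$, $\sigma$ is simple, and $\Omega$ is admissible but not quadratic. So $H=G^\sigma$ is connected and the $\eps_i$ are the fundamental weights of $\tPhi$. There is exactly one simple root $\tal_b$ of negative height, and $\hgt(\tal_b)=-1$. It is the branch node in types $\mathsf D$ and $\mathsf E$, and the long simple root adjacent to a short one in the other types.

\subsection{Some components of products}
Put $A[\lambda]=\bigoplus_{\mu\le_\sigma\lambda}A_\mu$. The surjectivity theorem of \cite{CM2} states that $A[\lambda]A[\mu]=A[\lambda+\mu]$ for all $\lambda,\mu\in\Omega^+$.

Let $J$ be a subdiagram of type $\mathsf A$ of the Dynkin diagram of $\tPhi$, with end nodes $i$ and $j$; we allow $i=j$. Put
\[
\gamma_J=\sum_{m\in J}\tal_m,\qquad\mu_J=\eps_i+\eps_j-\gamma_J=-\sum_{m\notin J}\langle\gamma_J,\tal_m^\vee\rangle\,\eps_m\in\Omega^+ .
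\]

\begin{lem}\label{lem:chain}
We have $A_{\mu_J}\subset A_{\eps_i}A_{\eps_j}$.
\end{lem}

\begin{proof}
By surjectivity, $A_{\mu_J}\subset A_\lambda A_{\lambda'}$ for some dominant $\lambda\le_\sigma\eps_i$ and $\lambda'\le_\sigma\eps_j$. Then $\mu_J\le_\sigma\lambda+\lambda'$, so $\eps_i-\lambda$ and $\eps_j-\lambda'$ are sums of simple roots in $J$. The restrictions of $\eps_i$ and $\eps_j$ to $J$ are minuscule, hence minimal among dominant weights. So $\lambda=\eps_i$ and $\lambda'=\eps_j$.
\end{proof}

\begin{proof}[Proof of Theorem C, i)]
Take $J=\{b\}$, so that $\hgt(\mu_J)=3$. By the lemma, a nonzero $a\in A_{\mu_J}$ is a combination of products of two generators. Its symbol is a nonzero element of $M_{\mu_J}$. So its expansion in a compatible monomial basis contains a monomial whose symbol lies in $M_{\mu_J}$, and such a monomial has degree three.
\end{proof}

\subsection{The quadrics}\label{ss:quadrics}
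Choose nonzero $H$-fixed vectors $h_i\in V_{\eps_i}$. The canonical generators embed $X$ in $\mV=\bigoplus V_{\eps_i}$ as the orbit of $h=(h_1,\dots,h_\ell)$. We write $v=(v_1,\dots,v_\ell)$ for a point of $\mV$.

\begin{lem}
The map $gh\mapsto\Ad(g)\,\sigma\Ad(g)^{-1}$ extends to an equivariant affine linear map $\theta:\mV\to\End(\gog)$.
\end{lem}

\begin{proof}
Suppose that $A_\lambda$ occurs in the span of the matrix coefficients of this map. A lowest weight vector of $A_\lambda$ restricts on $S\cdot h$ to a nonzero multiple of the character $\lambda$. On the other hand, the value of the map at $sh$ is $\Ad(s^2)\sigma$, whose entries involve only the characters in $\tPhi\cup\{0\}$. So $\lambda$ is zero or a dominant restricted root. In the types under consideration every dominant root is a fundamental weight. Hence the matrix coefficients lie in $\kk\oplus\bigoplus A_{\eps_i}$.
\end{proof}

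Let $i^*$ be defined by $V_{\eps_{i^*}}\simeq V_{\eps_i}^*$. Since $H$ is reductive, $\langle h_i,h_{i^*}\rangle\ne0$.

Let $\mathcal J$ consist of the singletons $\{i\}$ with $i\ne b$ and, outside type $\mathsf G_2$, of one more subdiagram $J_0$ containing $b$. In types $\mathsf B$ and $\mathsf F_4$, $J_0$ is the set of long simple roots. In types $\mathsf D$ and $\mathsf E$, it is the union of $b$ and two of the three arms. For $J\in\mathcal J$ we have $\hgt(\mu_J)\le2$. Indeed $\mu_{J_0}$ is $2\eps_\ell$ in type $\mathsf B$, $2\eps_3$ in type $\mathsf F_4$, and a fundamental weight in types $\mathsf D$ and $\mathsf E$.

Let $c_J(v)\in V_{\mu_J}$ be the Cartan product of the (at most two) $v_m$ whose weights add up to $\mu_J$. By Lemma \ref{lem:chain}, and since $\dim V_{\mu_J}^H=1$, there is an equivariant map $\pi_J:V_{\eps_i}\otimes V_{\eps_j}\to V_{\mu_J}$ with $\pi_J(h_i\otimes h_j)=c_J(h)\ne0$. The following equations hold on $X$, where $\theta=\theta(v)$:
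\begin{alignat}{2}
&\theta^2=1,\quad\theta[x,y]=[\theta x,\theta y]&\qquad&(x,y\in\gog),\tag{Q1}\\
&(x+\theta x)\,v_i=0&&(x\in\gog,\ 1\le i\le\ell),\tag{Q2}\\
&\langle v_i,v_{i^*}\rangle=\langle h_i,h_{i^*}\rangle&&(1\le i\le\ell),\tag{Q3}\\
&\pi_J(v_i\otimes v_j)=c_J(v)&&(J\in\mathcal J).\tag{Q4}
\end{alignat}

There are two varieties of type $\mathsf G_2$, and for each we add one equation, called (Q5). Let $U$ be the module of dimension $7$, with its cross product.
\begin{itemize}
\item For the group $G_2$ we have $V_{\eps_1}=\End U$ and $h_1=1$. We add $v_1(x\times y)=v_1x\times v_1y$ for $x,y\in U$.
\item For $G_2/SO_4$, the module $V_{\eps_1}$ consists of the traceless symmetric endomorphisms of $U$. We take $h_1=\iota+\frac17$, where $\iota\in G_2$ is the involution, of trace $-1$, that defines $\sigma$. We add $(v_1-\frac17)^2=1$.
\end{itemize}
All these equations have degree at most two, so the following result completes the proof of Theorem C.

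\begin{teo}
The equations \textup{(Q1)--(Q4)}, together with \textup{(Q5)} in type $\mathsf G_2$, generate the ideal of $X$ in $\mV$.
\end{teo}

\begin{proof}
Let $X'\supset X$ be the $G$-stable subscheme that they define. By (Q1), $\theta$ maps $X'$ to the scheme of automorphisms of $\gog$ of square one. All $G$-orbits in that scheme are open subschemes, because $H^1(\mZ/2,\gog)=0$.

\emph{Step 1: $\theta(X')$ lies in the orbit of $\sigma$.} Let $v$ be a point of $X'$ and $\theta=\theta(v)$. After moving $v$ by $G$, we may assume that $T$ is maximally split for $\theta$ and that $B$ is compatible with $\theta$. Let $E_\theta$ and $E_\sigma$ be the $(-1)$-eigenspaces of the two involutions on the real span of the weights. By (Q2) and (Q3), each $v_i$ is a nonzero vector fixed by $\gog^\theta$. So each $\eps_i$ is spherical for $\theta$, and $E_\sigma\subset E_\theta$.

The trace of $\theta(v)$ is an invariant affine linear function on $\mV$, hence it is constant. So $\dim\gog^{-\theta}=\dim\gog^{-\sigma}$. We also have
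\[
\dim\gog^{-\theta}=\dim E_\theta+\#\{\alpha>0:\alpha\text{ is not orthogonal to }E_\theta\},
\]
and likewise for $\sigma$. Therefore $E_\theta=E_\sigma$. Both involutions are orthogonal, so they agree on $T$, and $\theta=\Ad(t)\sigma$ for some $t\in T$.

Both involutions act trivially on the root spaces of the $\sigma$-fixed roots, so $\alpha(t)=1$ for these roots. From $\theta^2=1$ we get $\alpha(t)\,\sigma(\alpha)(t)=1$ for all roots $\alpha$. It follows that, for $\alpha\in\Delta$, the number $\alpha(t)$ depends only on $\tal$. So there is $s\in S$ with $\alpha(s^2)=\tal(s)=\alpha(t)$ for all $\alpha\in\Delta$. Then $\theta=\Ad(s)\,\sigma\Ad(s)^{-1}$.

\emph{Step 2: the fibre over $\sigma$.} By Step 1, both $X$ and $X'$ map equivariantly to the orbit $G/H_{ad}$ of $\sigma$. So it is enough to prove that their scheme theoretic fibres $X_0\subset X'_0$ over $\sigma$ coincide.

The fibre $X_0$ is the finite group $H_{ad}/H$. This group acts faithfully on $A$. It acts on $A_\lambda$ by a character that is additive in $\lambda$ and is trivial exactly when $\lambda\in\mZ\tPhi$. So $X_0$ has $[\Omega:\mZ\tPhi]$ points.

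By (Q2), $X_0'$ is a subscheme of the linear space of vectors $(t_1h_1,\dots,t_\ell h_\ell)$. By (Q3), $t_it_{i^*}=1$ on $X_0'$. So $X'_0$ lies in the torus $\Hom(\Omega,\mathbb G_m)$, with coordinates $t_i=t^{\eps_i}$. Equation (Q4) becomes $t_it_j=t^{\mu_J}$, that is, $t^{\gamma_J}=1$.

Outside type $\mathsf G_2$, the $\gamma_J$ with $J\in\mathcal J$ generate $\mZ\tPhi$, since $\tal_b$ has coefficient one in $\gamma_{J_0}$. Hence $X'_0\subset\Hom(\Omega/\mZ\tPhi,\mathbb G_m)$. This scheme has length $[\Omega:\mZ\tPhi]$, so $X'_0=X_0$.

In type $\mathsf G_2$, (Q3) and (Q4) give $t_1^2=1$ and $t_2=t_1^2$. In both cases (Q5) excludes $t_1=-1$. So $X'_0$ is the reduced point $h$.
\end{proof}

\end{document}
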